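\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\inner}[2]{\langle #1|#2\rangle}
\newcommand{\vac}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Two Places at Once, and What It Costs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Few things about a quantum seem as secure as its indivisibility. A wave can be shared among any number of receivers, but a particle sent towards two counters is supposed to set off at most one. Postselection has upset many intuitions about where a particle has been. This one has survived.

Steinberg (2003) put it to a pointed test. He asked whether a particle that tunnels ``superluminally'' can act on two pointers at spacelike separation. He found that the weak probability to be in each of the two regions can be close to one. The weak probability to be in {\it both} is nevertheless zero, because the two projectors are orthogonal, and the weak value of their squared difference is $2$. He concluded that the joint probability apparently must always vanish, and left open what weak values say about the nonlocality of one particle.

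I will show that this zero is the limiting case of a sharp inequality, and that in relativistic field theory the limit is never reached. A single electron of the Dirac field, postselected in a single-electron state, can fire two spacelike separated counters in the same run, with certainty and at any measurement strength. It can even fire $N$ of them. For two places I also determine how rare the postselection must be, over all local detectors and all one-electron states.

\section{Certainty and coincidence, particle and vacuum}

\begin{quote}
``A man cannot be in two places at once, unless he is a bird.''
\end{quote}

The remark is traditionally credited to Sir Boyle Roche, and work on postselected particles has so far borne it out. In the three-box problem (Aharonov and Vaidman 1991; Resch, Lundeen and Steinberg 2004) the particle is certain to be found in either of two boxes, provided that only one is opened. The product rule fails (Vaidman 1993). A postselected shutter can close several slits against one photon, but the construction uses $K$ shutters to stop $K$ photons (Aharonov and Vaidman 2003; see also Okamoto and Takeuchi 2016). More recent work assigns a neutron a fractional presence in each path (Lemmel {\it et al.} 2022), or accounts for negative weak values with hypothetical counterparticles (Waegell {\it et al.} 2022). In all of these the projector for one particle to be in both places is the zero operator.

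What these treatments leave out is the vacuum. In field theory every nonzero local detector has a nonzero {\it dark count} probability (Reeh and Schlieder 1961; for a review see Gulla and Skaar 2026). Falcone and Conti (2025) have bounded the response of one detector in terms of its dark counts. Daem {\it et al.} (2026) have developed postselected weak measurements of fields. I know of no earlier treatment of the joint question, whose answer is as follows.

Put $\hbar=c=1$. Let $p=|\inner fi|^2$ be the postselection probability for one-electron states $\ket i$ and $\ket f$. I say that a set of detectors {\it all fire} if every product of them has weak value one. For a dark count limit $0<\delta\le\frac12$, write
\begin{equation}
L=\ln\frac{1-\delta}{\delta}.
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it Take any two spacelike separated detectors for the Dirac field, in any dimension and any static potential, with dark count probabilities $\delta_1,\delta_2$ and mean $\bar\delta=(\delta_1+\delta_2)/2$. A one-electron state triggers both with probability at most $\delta_1+\delta_2$. The joint weak probability $w_{12}$ satisfies
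\begin{equation}\label{disc}
|w_{12}-\bar\delta|\le\bar\delta/\sqrt p .
\end{equation}
In particular, if $\delta_1,\delta_2\le\delta$, then $w_{12}=1$ requires $\sqrt p\le\delta/(1-\delta)=e^{-L}$.}

\medskip
At $\bar\delta=0$ this is Steinberg's zero. To see how much room the inequality leaves, take a free field of mass $m>0$ in one space dimension, with detectors in the half-lines $W_1=\{x\le-D/2\}$ and $W_2=\{x\ge D/2\}$. Let $p_*$ be the supremum of $p$ over all such detectors with dark counts at most $\delta$, and all one-electron states for which both fire. Put $\Lambda=mD$ and
\begin{equation}\label{Phi}
\Phi=\max_{0\le\varphi\le\pi}\Big(\frac{L\varphi}{\pi}+\Lambda\sin\varphi\Big)=
\begin{cases}
\dfrac L2+\dfrac L\pi\arcsin\dfrac{L}{\pi\Lambda}+\sqrt{\Lambda^2-\dfrac{L^2}{\pi^2}},&L\le\pi\Lambda,\\[2mm]
L,&L\ge\pi\Lambda .
\end{cases}
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it (a) For all $\Lambda\ge1$ and $0<\delta\le\frac12$,
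\begin{equation}\label{law}
e^{-\Phi-3\Lambda^{2/3}}\le\sqrt{p_*}\le20\,e^{-\Phi}.
\end{equation}
(b) The bound of Theorem 1 is sharp, constant included. Namely, $p_*\big/\big(\frac{\delta}{1-\delta}\big)^2\to1$ whenever $(L-\pi\Lambda)/\max(1,\Lambda^{2/3})\to\infty$, and also when $\Lambda\to0$ at fixed $\delta<\frac12$. The lower bounds are achieved by projective counters, which both fire at every measurement strength.}

\medskip
Since $\Phi\ge\Lambda$, part (a) fixes the exponent: $\ln(1/p_*)=2\Phi+O(\Lambda^{2/3})$. There is a transition at $\delta\approx e^{-\pi mD}$. Noisier detectors pay for their separation. For quieter ones the separation drops out, and only the dark counts matter.

After proving these two statements I return to the tunnel barrier (Theorem 3), and then go from two places to $N$ (Theorem 4).

\section{Detectors and weak values}

Let $H$ be the one-particle Dirac Hamiltonian, $P$ its projector onto positive energies, and $Q=1-P$. The smeared field $\psi(g)$ is antilinear in the spinor wave function $g$. It obeys $\{\psi(g),\psi^\dagger(h)\}=\inner gh$ and $\|\psi(g)\|=\|g\|$. In the vacuum $\Omega$, whose expectation values I write as $\vac{\,\cdot\,}$,
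\begin{equation}
\vac{\psi(g)\psi^\dagger(h)}=\inner g{Ph},\qquad \vac{\psi^\dagger(h)\psi(g)}=\inner g{Qh}.
\end{equation}
The one-electron states are the vectors $\psi^\dagger(h)\Omega=\psi^\dagger(Ph)\Omega$. If $h=Ph$, then $\psi(h)\Omega=0$.

A spacetime region determines the subspace of solutions generated by data in that region. Spacelike separated regions give orthogonal subspaces, because the Dirac equation propagates at finite speed. The field algebra of a region is the von Neumann algebra generated by $\psi(g)$, with $g$ in its subspace.

A {\it detector} is any even element $E$ of that algebra with $0\le E\le1$. Its dark count probability is $\vac E$. It commutes with $\psi(h)$ and $\psi^\dagger(h)$ whenever $h$ is orthogonal to the subspace of its region.

The simplest detector is a {\it mode counter}, $E=\psi^\dagger(g)\psi(g)$, for a unit vector $g$ in the region. It is a projector, and its dark count probability is $\|Qg\|^2$. Ordinary wave mechanics is the case $P=1$, in which mode counters have no dark counts.

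The weak value of $A$ is $\bra fA\ket i/\inner fi$ (Aharonov, Albert and Vaidman 1988), and $w_{12}$ is the weak value of $E_1E_2$. Detectors $E_1,\dots,E_N$ all fire precisely when
\begin{equation}\label{fire}
\bra f\prod_{j\in S}(1-E_j)\ket i=0\qquad\text{for every nonempty }S\subset\{1,\dots,N\}.
\end{equation}
For projectors this is much more than a statement about weak measurements. Let detector $j$ apply an arbitrary unitary $U_j$ to its own pointer when $E_j=1$, and do nothing otherwise. Expanding the product and using (\ref{fire}) gives the exact identity
\begin{equation}\label{strong}
\bra f\prod_j\big[(1-E_j)+E_jU_j\big]\ket i=\inner fi\;U_1\cdots U_N .
\end{equation}
Thus in every postselected run, every pointer moves by the full amount. The postselection probability is $p$ whatever the coupling strengths.

\section{A pea under both shells}

Take unit vectors $g$ and $h$ in two spacelike separated regions, and let $E_1$ and $E_2$ be their mode counters. Choose
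\begin{equation}\label{states}
\ket i=\frac{\psi^\dagger(h)\Omega}{\|Ph\|},\qquad \ket f=\frac{\psi^\dagger(g)\Omega}{\|Pg\|},\qquad
\gamma=\inner fi=\frac{\inner g{Ph}}{\|Pg\|\,\|Ph\|}.
\end{equation}
Each state contains exactly one electron. Because $\psi^\dagger(h)^2=\psi^\dagger(g)^2=0$, we have $(1-E_2)\ket i=0$ and $\bra f(1-E_1)=0$. The two counters commute, so (\ref{fire}) holds as long as $\gamma\ne0$.

Fixing one property by preselection and another by postselection is a standard device. In wave mechanics it is useless here, since $\gamma=\inner gh=0$. In field theory $\gamma$ is proportional to $\inner g{Ph}=-\inner g{Qh}$, which does not vanish in general. Sections 5 and 6 give explicit modes for which it is nonzero. Table 1 shows the result. The weak value of $(E_1-E_2)^2$ is now $0$ rather than $2$.

\begin{table}[h]
\centering
\begin{tabular}{c||c|c||c|c}
&\multicolumn{2}{c||}{three boxes}&\multicolumn{2}{c}{states (\ref{states})}\\
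&1&not 1&1&not 1\\\hline\hline
2&0&1&1&0\\\hline
not 2&1&$-1$&0&0
\end{tabular}
\caption{Joint weak probabilities for one particle and two places. The marginals agree. The table on the right also holds for simultaneous strong measurements.}
\end{table}

What has become of the $-1$? If $C$ is any observable spacelike to both counters, then
\begin{equation}\label{cross}
\vac{\psi(g)\,C\,\psi^\dagger(h)}=-\vac{\psi^\dagger(h)\,C\,\psi(g)} .
\end{equation}
So the weak values between the counters are those of a single {\it positron}, preselected in $\psi(g)\Omega$ and postselected in $\psi(h)\Omega$. The negative probability of the third box has given way to an opposite charge. This is Feynman's (1987) account of propagation outside the light cone, expressed through pointer readings.

\medskip\noindent{\it Proof of Theorem 1.} It will be useful to treat $N$ mutually spacelike detectors at once. Let $\ket i=\psi^\dagger(h)\Omega$ with $h=Ph$ and $\|h\|=1$. For $j<N$, let $h_j$ be the projection of $h$ onto the subspace of region $j$, and let $h_N$ be the remainder. Then $\sum_j\|h_j\|^2=1$, and $\psi^\dagger(h_j)$ commutes with $E_k$ for $k\ne j$. Hence
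\[
\Big(\prod_kE_k^{1/2}\Big)\ket i=\sum_jE_j^{1/2}\,\psi^\dagger(h_j)\prod_{k\ne j}E_k^{1/2}\,\Omega .
\]
The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{anti}
\bra iE_1\cdots E_N\ket i\le\sum_j\Big\langle\prod_{k\ne j}E_k\Big\rangle .
\end{equation}
For $N=2$ the right side is $\delta_1+\delta_2$. The compression $M$ of $E_1E_2$ to the one-electron space therefore satisfies $0\le M\le2\bar\delta$, so that $\|M-\bar\delta\|\le\bar\delta$. The matrix element of $M-\bar\delta$ between $\ket f$ and $\ket i$ is $(w_{12}-\bar\delta)\inner fi$, which proves (\ref{disc}). \hfill$\square$

\section{The price of distance}

In this section $H=-i\sigma_3\partial_x+m\sigma_1$. I first bound what any pair of detectors can do, and then construct counters that do it.

\subsection*{No detector does better}

Let $\cal H$ and $\cal P$ be the total energy and momentum. Let $B(\zeta)$ be the boosts, with $B(\zeta){\cal P}B(-\zeta)={\cal P}\cosh\zeta+{\cal H}\sinh\zeta$. I use the theorem of Bisognano and Wichmann (1975, 1976) in the following form. If $Y$ belongs to the field algebra of $x\ge0$, then $B(\zeta)Y\Omega$ extends continuously to the strip $-\pi\le{\rm Im}\,\zeta\le0$, analytically in its interior, and
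\[
\|B(-i\pi)Y\Omega\|=\|Y^\dagger\Omega\|.
\]
For $x\le0$ the same holds in the opposite strip.

The next estimate at $\varphi=\pi/2$ is the cluster bound of Fredenhagen (1985). The proof by complex boosts follows Thomas and Wichmann (1993) and Davidson (1994). The freedom to choose the angle will be essential.

\medskip\noindent{\bf Lemma.} {\it Let $X$ belong to the field algebra of one of $W_1,W_2$, and $Y$ to that of the other. Suppose that $X^\dagger\Omega$ or $Y\Omega$ has no component with fewer than $n$ quanta. Then, for $0\le\varphi\le\pi$,
\begin{equation}\label{cluster}
|\vac{XY}|\le e^{-n\Lambda\sin\varphi}\,\big(\|X^\dagger\Omega\|\,\|Y\Omega\|\big)^{1-\varphi/\pi}\big(\|X\Omega\|\,\|Y^\dagger\Omega\|\big)^{\varphi/\pi}.
\end{equation}}

\noindent{\it Proof.} By parity we may place $X$ on the left. Translate both operators to half-lines ending at the origin, and let $\xi$ and $\eta$ be the corresponding translates of $X^\dagger\Omega$ and $Y\Omega$. Then $\vac{XY}=\bra\xi e^{-iD\cal P}\ket\eta$. Consider
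\[
\big\langle B(\bar\zeta)\xi\,\big|\,e^{-iD({\cal P}\cosh\zeta+{\cal H}\sinh\zeta)}\,\big|\,B(\zeta)\eta\big\rangle .
\]
Since ${\cal H}\ge|{\cal P}|$, the middle operator is a contraction throughout the strip $-\pi\le{\rm Im}\,\zeta\le0$. The expression is continuous there, analytic inside, and equal to $\vac{XY}$ for real $\zeta$. It is therefore constant.

At $\zeta=-i\varphi$ the middle operator is a unitary times $e^{-D{\cal H}\sin\varphi}$. Boosts and translations preserve the number of quanta, so we may restrict to ${\cal H}\ge nm$. Finally, H\"older's inequality for the spectral measure of the boost generator gives
\[
\|B(-i\varphi)\eta\|\le\|\eta\|^{1-\varphi/\pi}\|B(-i\pi)\eta\|^{\varphi/\pi},
\]
and similarly for $B(i\varphi)\xi$. \hfill$\square$

\medskip
For $L\ge\pi\Lambda$, the upper bound in (\ref{law}) is already contained in Theorem 1. Suppose then that $L\le\pi\Lambda$.

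Write $\ket f=\psi^\dagger(g)\Omega$ and $\ket i=\psi^\dagger(h)\Omega$, where $g$ and $h$ are now arbitrary positive-energy unit vectors. Let $g_j,h_j$ be their restrictions to $W_j$. Put $\bar E_j=E_j-\delta_j$ and
\[
X_j=[\psi(g),E_j],\qquad Y_j=[E_j,\psi^\dagger(h)],\qquad Z_j=\{\psi(g),Y_j\}.
\]
Only $g_j$ and $h_j$ contribute to these brackets. Thus all three operators belong to the field algebra of $W_j$, even though $g$ and $h$ are not localized. The operators $X_j$ and $Y_j$ are odd, and $Z_j$ is even.

Now move $\psi^\dagger(h)$ to the left and $\psi(g)$ to the right, until they annihilate the vacuum. This gives
\begin{equation}\label{five}
\bra f\bar E_1\bar E_2\ket i=\vac{X_1Y_2}+\vac{X_2Y_1}+\vac{Z_1\bar E_2}+\vac{\bar E_1Z_2}+\inner gh\vac{\bar E_1\bar E_2}.
\end{equation}
Since $\|E_j-\frac12\|\le\frac12$, we have
\[
\|X_j\|\le\|g_j\|,\qquad\|Y_j\|\le\|h_j\|,\qquad\|Z_j\|\le2\|g_j\|\|h_j\|.
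\]
Moreover, the vectors
\[
X_j\Omega=\psi(g)E_j\Omega,\qquad Y_j^\dagger\Omega=\psi(h)E_j\Omega,\qquad\bar E_j\Omega
\]
all have norm at most $\sqrt\delta\le e^{-L/2}$.

For the first two terms of (\ref{five}), use the Lemma with $n=1$. Each is at most $e^{-L\varphi/\pi-\Lambda\sin\varphi}$ for every $\varphi$, and hence at most $e^{-\Phi}$.

For the other three, note that $\bar E_j\Omega$ is even and orthogonal to $\Omega$. The Lemma applies with $n=2$ and $\varphi=\pi/2$. Since $\sum_j\|g_j\|\|h_j\|\le1$, these terms total at most
\[
(2\sqrt\delta+\delta)e^{-2\Lambda}\le3e^{-L/2-2\Lambda}.
\]
Put $t=\varphi-\pi/2$. For $L\le\pi\Lambda$,
\[
\frac{L\varphi}\pi+\Lambda\sin\varphi\le\frac L2+\Lambda(|t|+\cos t)\le\frac L2+\frac{\pi\Lambda}2 ,
\]
so $\Phi\le L/2+2\Lambda$. Altogether $|\bra f\bar E_1\bar E_2\ket i|\le5e^{-\Phi}$.

If both detectors fire, the left side of this inequality equals $(1-\delta_1)(1-\delta_2)\sqrt p\ge\sqrt p/4$. This proves the upper bound in (\ref{law}).

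\subsection*{Counters that reach the bound}

Let $\hat h(k)=(2\pi)^{-1/2}\int e^{-ikx}h(x)\,dx$, with spinor components $\hat h_+$ and $\hat h_-$. At momentum $k=m\sinh\theta$ the positive-energy spinor is proportional to $(e^{\theta/2},e^{-\theta/2})$. Define
\[
\tilde h(\theta)=\sqrt{m/2}\,\big[e^{\theta/2}\hat h_+(m\sinh\theta)+e^{-\theta/2}\hat h_-(m\sinh\theta)\big].
\]
Replacing $\theta$ by $\theta-i\pi$ produces the negative-energy spinor at momentum $-k$. Therefore
\begin{equation}\label{rap}
\inner g{Ph}=\int\overline{\tilde g(\theta)}\,\tilde h(\theta)\,d\theta,\qquad\|Qh\|^2=\int|\tilde h(\theta-i\pi)|^2\,d\theta .
\end{equation}
For a width $s>0$, to be chosen below, take
\begin{equation}\label{F}
F(\theta)=\exp\Big(-\frac{\theta^2}{2s^2}-i\omega\theta\Big),\qquad2\omega=\frac L\pi+\frac\pi{s^2}.
\end{equation}
Then $|F(\theta-i\pi)|^2=e^{-L}|F(\theta)|^2$ for real $\theta$.

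There is a mode $u$, supported in $x\ge0$, with $\tilde u=F$. To see this, put $\theta'=-i\pi-\theta$ and set
\[
\hat u_\pm(m\sinh\theta)=\frac{e^{\pm\theta/2}F(\theta)\pm ie^{\mp\theta/2}F(\theta')}{\sqrt{2m}\,\cosh\theta}.
\]
The map $\theta\mapsto m\sinh\theta$ takes the strip $-\pi<{\rm Im}\,\theta<0$ onto the lower half-plane, identifying $\theta$ with $\theta'$. Numerator and denominator both change sign under $\theta\to\theta'$. So the quotient is a function of $k$, and its singularity at $\theta=-i\pi/2$ is removable. It is analytic in the lower half-plane and decays there faster than any power. The Paley--Wiener theorem gives the support, and substitution gives $\tilde u=F$.

Let $h(x)=u(x-D/2)$ and $g(x)=\sigma_1h(-x)$, and normalize both. They lie in $W_2$ and $W_1$. Before normalization,
\[
\tilde h(\theta)=F(\theta)e^{-i(\Lambda/2)\sinh\theta},\qquad\tilde g(\theta)=\tilde h(-\theta).
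\]
By (\ref{rap}), both counters have dark count probability exactly $\delta$, and the overlap in (\ref{states}) is
\begin{equation}
\gamma=\frac1{s\sqrt\pi}\int\exp\Big(-\frac{\theta^2}{s^2}-2i\omega\theta-i\Lambda\sinh\theta\Big)d\theta .
\end{equation}
Suppose that $\varphi\in[0,\pi]$ satisfies
\begin{equation}\label{saddle}
(2\varphi-\pi)/s^2=L/\pi+\Lambda\cos\varphi .
\end{equation}
Shift the contour to ${\rm Im}\,\theta=-\varphi$. The phase linear in $\theta$ cancels, and we obtain exactly
\begin{equation}\label{exact}
\gamma=\exp\Big(-\frac{L\varphi}\pi-\Lambda\sin\varphi-\frac{\varphi(\pi-\varphi)}{s^2}\Big)\,I,\qquad I=\mathbb E\big[e^{-\alpha}\cos\beta\big].
\end{equation}
Here $\mathbb E$ is the average over a centred Gaussian $\theta$ of variance $v=s^2/2$, and
\[
\alpha=\Lambda\sin\varphi\,(\cosh\theta-1),\qquad\beta=\Lambda\cos\varphi\,(\sinh\theta-\theta).
\]
For $s\le1$,
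\[
\mathbb E(\sinh\theta-\theta)^2=\tfrac12(e^{2v}-1)-2ve^{v/2}+v\le\sum_{n\ge3}\frac{2^{n-1}v^n}{n!}\le v^3 .
\]
As $|\theta|$ grows, $e^{-\alpha}$ decreases and $\beta^2$ increases, so $\mathbb E[e^{-\alpha}\beta^2]\le\mathbb E[e^{-\alpha}]\,\mathbb E[\beta^2]$. Use this together with $\cos\beta\ge1-\beta^2/2$ and Jensen's inequality. For $s\le1$ and $\Lambda^2s^6\le16$, it follows that
\begin{equation}\label{I}
I\ge\exp\big[-\Lambda\sin\varphi\,(e^{s^2/4}-1)\big]\Big(1-\frac{\Lambda^2s^6}{16}\Big).
\end{equation}

It remains to choose $s$. If $L>\pi\Lambda$, equation (\ref{saddle}) is solved by $\varphi=\pi$ and $s^2=\pi^2/(L-\pi\Lambda)$, and then $\gamma=e^{-L}I$. When $L-\pi\Lambda\ge\pi^2\max(1,\Lambda^{2/3})$, inequality (\ref{I}) gives
\begin{equation}\label{quiet}
\gamma\ge\frac\delta{1-\delta}\Big(1-\frac{\pi^6\Lambda^2}{16(L-\pi\Lambda)^3}\Big).
\end{equation}
Also $I\to1$ as $\Lambda\to0$ at fixed $L>0$, by dominated convergence. With Theorem 1, this proves part (b).

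For part (a), let $\Lambda\ge1$. If $L\ge\pi\Lambda+\pi^2\Lambda^{2/3}$, then (\ref{quiet}) gives $\gamma\ge\frac{15}{16}e^{-\Phi}$, which suffices. Otherwise take $s=\Lambda^{-1/3}$. The left side of (\ref{saddle}) is at most the right side at $\varphi=\pi/2$, and at least the right side at $\varphi=\pi$, so a solution exists. Using $e^{s^2/4}-1\le0.29s^2$ in (\ref{I}),
\[
\gamma\ge\tfrac{15}{16}\exp\Big(-\Phi-\frac{\pi^2}4\Lambda^{2/3}-0.29\Lambda^{1/3}\Big)\ge e^{-\Phi-3\Lambda^{2/3}} .
\]
This completes the proof of Theorem 2. \hfill$\square$

\medskip
The coincidence bound $\delta_1+\delta_2$ of Theorem 1 is sharp in the same limits. Indeed, the proof of that theorem shows that $w_{12}=1$ forces $\|M\|\ge2\gamma/(1+\gamma)$, which is asymptotic to $2\delta$.

Neither unbounded detectors nor one dimension is essential. The modes can be truncated to bounded intervals with arbitrarily small changes in $\delta$ and $\gamma$. For two half-spaces in three dimensions, the upper bound has the same proof. The lower bound follows by concentrating the transverse momentum near zero, where $H$ and $P$ tend in norm to two copies of their one-dimensional forms. In both cases one starts from a slightly smaller $\delta$.

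When $\varphi=\pi$, we can also see the positron of (\ref{cross}). Up to a constant, the negative-energy amplitude of $h$ is
\[
\exp\Big[-\frac{\theta^2}{2s^2}+\frac{i\Lambda}2(\sinh\theta-\theta)\Big].
\]
For $\Lambda^{2/3}\ll L-\pi\Lambda\ll\Lambda^2$ the phase is negligible, and the spatial width $1/(ms)$ is much less than $D$. The best way for an electron to be on both sides of a wide gap is to leave a positron at rest in the middle.

\section{Tunneling}

Steinberg's question concerned an incident and a transmitted packet. To model it, take massless leads and a barrier,
\[
H=-i\sigma_3\partial_x+V(x),
\]
where $V$ is any bounded Hermitian matrix function supported in $[0,d]$. The choice $V\propto\sigma_1$ gives a band gap. Let $t(k)$ be the transmission amplitude from $x=0$ to $x=d$ at energy $k$. It is continuous, and it never vanishes, because the transfer matrix preserves the current $|\psi_+|^2-|\psi_-|^2$.

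\medskip\noindent{\bf Theorem 3.} {\it Let $0<\delta<\frac12$ and $0\le\tau<d$. There is a counter for a right-moving mode in $x\le0$ at time $0$, and one for a right-moving mode in $x\ge d$ at time $\tau$, each with dark count probability $\delta$, that both fire for a single pre- and postselected electron. The postselection probability can be made arbitrarily close to
\[
|t(0)|^2\Big(\frac\delta{1-\delta}\Big)^2 .
\]}

\noindent{\it Proof.} Write the modes as $(h(x),0)$ and $(g(x-d),0)$, with $h$ supported in $x\le0$ and $g$ in $x\ge0$. The two regions are spacelike separated, since $\tau<d$. The first mode is purely incoming and the second purely outgoing. Expand them in the scattering states incident from the left and from the right, and use unitarity of the scattering matrix. For normalized modes, the dark count probabilities are $\int_{-\infty}^0|\hat h|^2dk$ and $\int_{-\infty}^0|\hat g|^2dk$. The numerator of $\gamma$ in (\ref{states}) is
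\[
\int_0^\infty e^{-ik\tau}\,t(k)\,\overline{\hat g(k)}\,\hat h(k)\,dk .
\]
Take $F$ from (\ref{F}) with $s^2=\pi^2/L$. Up to normalization, put
\[
\hat h(k)=k^{-1/2}F(-\ln\lambda k),\qquad g(x)=\overline{h(-x)},
\]
with $\lambda>0$ and $0\le\arg k\le\pi$. The function $\hat h$ is analytic in the upper half-plane and decays rapidly at $0$ and $\infty$, so $h$ is supported in $x\le0$. The negative-energy and positive-energy weights of each mode are in the ratio $e^{-L}$, so both dark count probabilities equal $\delta$. With $k=e^{-\theta}/\lambda$, dominated convergence gives, as $\lambda\to\infty$,
\[
\gamma=\frac1{s\sqrt\pi}\int e^{-ik\tau}\,t(k)\,F(\theta)^2\,d\theta\;\longrightarrow\;t(0)\,e^{-\omega^2s^2}=t(0)\,e^{-L}.\qquad\square
\]

So the joint weak probability for the two sides of a barrier can be exactly one. The packets that achieve this are not the narrow-band packets of an ordinary tunneling experiment. They reach down to the filled sea, and Theorem 1 says that some such sensitivity to the vacuum is unavoidable.

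No signal is sent. The counters commute, and the selection is made afterwards. Tunneling remains causal in the sense proved by Gavassino and Disconzi (2023) and by Alkhateeb and Matzkin (2025).

\section{Being everywhere}

Preselection fixes one counter and postselection another, so two might seem to be the limit. It is not.

\medskip\noindent{\bf Theorem 4.} {\it Consider the free Dirac field in one dimension with $m\ge0$, and any $N\ge2$ disjoint open intervals. There is a constant $c>0$ such that, for all sufficiently small $\delta$, one can place a mode counter with dark count probability at most $\delta$ in each interval, and choose one-electron states for which all $N$ fire, with
\[
p\ge c\,\delta^{2N-2}.
\]
Conversely, any such arrangement of mode counters has $p\le N^2\delta^{2N-2}$.}

\medskip\noindent{\it Proof.} For the converse, Wick's theorem expresses each term on the right of (\ref{anti}) as the determinant of a positive semidefinite matrix of order $N-1$, with diagonal entries at most $\delta$. By Hadamard's inequality, each term is at most $\delta^{N-1}$. Hence $\sqrt p=|\bra fE_1\cdots E_N\ket i|\le N\delta^{N-1}$.

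For the construction, let $g_1,\dots,g_N$ be the unit modes, and put $G_{jk}=\inner{g_j}{Pg_k}$. Take $\ket f\propto\psi^\dagger(g_1)\Omega$ and $\ket i\propto\psi^\dagger(g_N)\Omega$. Suppose that $G$ has the form of the covariance matrix of a Markov chain:
\begin{equation}\label{markov}
G_{k-1,k}=\varepsilon,\qquad G_{lk}=\varepsilon\,G_{l,k-1}/G_{k-1,k-1}\quad(l<k-1).
\end{equation}
Condition (\ref{fire}) is automatic if $S$ contains $1$ or $N$. For any other nonempty $S$, use $1-E_j=\psi(g_j)\psi^\dagger(g_j)$ and Wick's theorem. The amplitude is proportional to the minor of $G$ with rows $\{1\}\cup S$ and columns $S\cup\{N\}$.

Let $j=\min S$. By (\ref{markov}), $G_{1k}=G_{1j}G_{jk}/G_{jj}$ for all $k\ge j$. Rows $1$ and $j$ of the minor are therefore proportional, and the minor vanishes. Since $G_{kk}\le1$, we also have $\sqrt p\ge\varepsilon^{N-1}$. All that remains is to realize (\ref{markov}) with dark counts of order $\varepsilon$.

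Two facts are needed about an interval $O$.

\begin{enumerate}
\item[(i)] If $v_1,\dots,v_n$ are linearly independent and vanish on $O$, then the numbers $\inner{v_a}{Qz}$ can be prescribed freely by a choice of $z$ supported in $O$. Otherwise some nonzero combination $v$ would have $Qv=0$ on $O$. But a spinor of definite energy sign that vanishes on an interval is zero; this is the one-particle Reeh--Schlieder property (see Thaller 1992). So $Qv=0$. Then $v=Pv$ vanishes on $O$, and $v=0$.

\item[(ii)] There are unit vectors $r$ supported in $O$ that satisfy any finite set of homogeneous linear conditions and have $\|Qr\|$ arbitrarily small. Take a space of scalar functions $w\in C_c^\infty(O)$ whose finite dimension exceeds the number of conditions. On this space, the relative negative-energy weight of $(e^{i\kappa x}w,0)$ tends uniformly to zero as $\kappa\to\infty$.
\end{enumerate}

Working through the intervals in order, use (i) and (ii) to choose vectors $y_k\ne0$ and $z_{lk}$, for $l<k$, supported in interval $k$, such that
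\[
\inner{y_l}{Qz_{lk}}=1,
\]
while every other matrix element of $Q$ between chosen vectors in different intervals vanishes. These conditions make the vectors in each interval linearly independent, so (i) applies at the next step. None of these vectors depends on $\varepsilon$.

Given $\varepsilon$, use (ii) to choose in turn a unit vector $r_k$ in each interval, with $\|Qr_k\|\le\sqrt\varepsilon$. Require its matrix elements of $Q$ to vanish with all the $y$'s, $z$'s and earlier $r$'s of other intervals. Now define recursively
\[
g_k=\sqrt\varepsilon\,y_k-\frac1{\sqrt\varepsilon}\sum_{l<k}G_{lk}\,z_{lk}+b_kr_k ,
\]
where the coefficients $G_{lk}$ are given by (\ref{markov}), and $b_k\ge0$ normalizes $g_k$. For $l<k$ we then have $\inner{g_l}{Pg_k}=-\inner{g_l}{Qg_k}=G_{lk}$, as required.

Suppose the earlier modes have $G_{jj}\ge\frac12\ge\varepsilon$. Then $|G_{lk}|\le\varepsilon$, so the first two terms of $g_k$ together have norm at most $K\sqrt\varepsilon$, with $K$ independent of $\varepsilon$. For small $\varepsilon$ a normalizing $b_k\le2$ exists, and
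\[
\|Qg_k\|^2\le(K+2)^2\varepsilon .
\]
This gives $G_{kk}\ge\frac12$ and closes the induction. Taking $\varepsilon=\delta/(K+2)^2$ finishes the proof. \hfill$\square$

\medskip
By (\ref{strong}), this one electron acts in full on $N$ probes presented at the same time. In wave mechanics that would take $N$ particles.

\section{Conclusion}

Whether one particle can have an effect in two spacelike separated places turns out to be a quantitative question. For detectors blind to the vacuum the joint weak probability is zero, as Steinberg argued. No local detector is blind to the vacuum, however, and the joint probability can then be exactly one, for strong measurements as well as weak ones. For the free Dirac field the least cost has exponent $2\Phi$ at large separation. For sufficiently quiet detectors, the best postselection probability is asymptotic to $[\delta/(1-\delta)]^2$.

The limits of these results should be kept in view. The successful runs are rare vacuum fluctuations, picked out by an ideal postselection on a one-electron state, and I have not proposed an apparatus. The field is free or moves in an external potential. The proofs use the boundedness of Fermi fields, so they do not give the corresponding law for photons. For three or more places I have found the optimal order only among mode counters. Whether more elaborate detectors can keep the cost at order $\delta^2$ for every $N$ remains open.

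\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Aharonov, Y., Albert, D.~Z. and Vaidman, L. (1988). {\it Phys. Rev. Lett.} {\bf 60}, 1351.
\item Aharonov, Y. and Vaidman, L. (1991). {\it J. Phys. A} {\bf 24}, 2315.
\item Aharonov, Y. and Vaidman, L. (2003). How one shutter can close $N$ slits. {\it Phys. Rev. A} {\bf 67}, 042107.
\item Alkhateeb, M. and Matzkin, A. (2025). Microcausality and tunneling times in relativistic quantum field theory. arXiv:2507.09066.
\item Bisognano, J.~J. and Wichmann, E.~H. (1975, 1976). {\it J. Math. Phys.} {\bf 16}, 985; {\bf 17}, 303.
\item Daem, F., Ballesteros Ferraz, L., Zampeli, A. and Matzkin, A. (2026). Sensing relativistic quantum fields with minimally perturbing local measurements. arXiv:2607.17920.
\item Davidson, D.~R. (1994). Cluster estimates and analytic wavefunctions. arXiv:hep-th/9406104.
\item Falcone, R. and Conti, C. (2025). An inequality for relativistic local quantum measurements. arXiv:2509.11599.
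\item Feynman, R.~P. (1987). The reason for antiparticles. In {\it Elementary Particles and the Laws of Physics}. Cambridge University Press.
\item Fredenhagen, K. (1985). {\it Commun. Math. Phys.} {\bf 97}, 461.
\item Gavassino, L. and Disconzi, M.~M. (2023). Subluminality of relativistic quantum tunneling. arXiv:2208.09742.
\item Gulla, J. and Skaar, J. (2026). Photon localization: local measurements, localized states, and causality. arXiv:2610.30473.
\item Lemmel, H., Geerits, N., Danner, A., Hofmann, H.~F. and Sponar, S. (2022). {\it Phys. Rev. Research} {\bf 4}, 023075.
\item Okamoto, R. and Takeuchi, S. (2016). {\it Sci. Rep.} {\bf 6}, 35161.
\item Reeh, H. and Schlieder, S. (1961). {\it Nuovo Cimento} {\bf 22}, 1051.
\item Resch, K.~J., Lundeen, J.~S. and Steinberg, A.~M. (2004). {\it Phys. Lett. A} {\bf 324}, 125.
\item Steinberg, A.~M. (2003). Speakable and unspeakable, past and future. arXiv preprint, February 2003.
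\item Thaller, B. (1992). {\it The Dirac Equation}, Chapter 1. Springer.
\item Thomas, L.~J. and Wichmann, E.~H. (1993). {\it Lett. Math. Phys.} {\bf 28}, 48.
\item Vaidman, L. (1993). {\it Phys. Rev. Lett.} {\bf 70}, 3369.
\item Waegell, M., Cohen, E., Elitzur, A., Tollaksen, J. and Aharonov, Y. (2022). Quantum reality with negative-mass particles. arXiv:2201.09510.
\end{list}

\end{document}
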